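\documentclass[11pt]{article}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hol}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The spectrum is either constant or unbounded\\
on a quasisimilarity orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a bounded operator on a separable complex Hilbert space.
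We determine the compact sets which are spectra of operators
quasisimilar to $T$, and the compact sets containing $\sigma_e(T)$
which are essential spectra of such operators. The spectrum is
constant on the quasisimilarity orbit of $T$ if and only if every
quasiaffinity commuting with $T$ divides a nonzero polynomial in $T$.
Otherwise, every continuum containing $\sigma_e(T)$ is the essential
spectrum of an operator in the orbit. As a special case, we answer
Fialkow's problem of characterizing the operators quasisimilar to a
quasinilpotent operator. Finally, we show that quasisimilar operators
with Dunford's property $(C)$ may have different essential spectra,
and that quasisimilar dominant operators may have different spectra.
\end{abstract}

\section{Introduction and preliminaries}

Throughout, $H$ and $K$ are separable infinite-dimensional complex
Hilbert spaces. We write $\B(H)$ for the bounded operators on $H$, and
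$\sigma(T)$, $\sigma_e(T)$ and $r(T)$ for the spectrum, the Fredholm
essential spectrum and the spectral radius of $T\in\B(H)$. The space of
bounded linear functionals on $H$ is $H^*$, and $\psi A$ means
$\psi\circ A$. A \emph{continuum} is a nonempty compact connected subset
of $\CC$. A cycle \emph{surrounds} a compact set $E$ in an open set
$O\supseteq E$ if it lies in $O\setminus E$ and has winding number $1$ on
$E$ and $0$ outside $O$. If $\tau$ is a clopen subset of a compact set
containing $\sigma(T)$, then $P_\tau(T)$ is the corresponding Riesz
projection.

A \emph{quasiaffinity} is an injective bounded operator with dense range.
Following Sz.-Nagy and Foia\c s~\cite{SNF}, the operators $T\in\B(H)$ and
$S\in\B(K)$ are \emph{quasisimilar}, written $S\sim T$, if there are
quasiaffinities $X:H\to K$ and $Y:K\to H$ with
\[
 XT=SX,\qquad YS=TY.
\]
Let $\Q(T)$ be the set of quasiaffinities commuting with $T$. Then
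$R=YX\in\Q(T)$ and $R'=XY\in\Q(S)$, and we say that $S\sim T$
\emph{through} $R$. The letters $X,Y,R'$ keep this meaning below. Since
$X$, $Y$ and their adjoints are injective,
\begin{equation}\label{eq:dim}
 \dim\ker(z-S)=\dim\ker(z-T),\qquad
 \dim\ker(z-S)^*=\dim\ker(z-T)^*
\end{equation}
for all $z\in\CC$.

Quasisimilarity does not preserve the spectrum \cite{SNF,Hoover}. This
leaves the problem of deciding for which $T$ the spectrum can change,
and which sets can replace it. The known general restrictions are
topological. If $S\sim T$, every nonempty clopen subset of $\sigma(S)$
meets $\sigma(T)$, see Fialkow~\cite{F1}. Herrero~\cite{H2} proved that
every component of $\sigma_e(S)$ meets $\sigma_e(T)$, and
Eschmeier~\cite{Esch} gave a proof by sheaf theory. The spectra coincide
when both operators are hyponormal \cite{Clary} or have Dunford's
property $(C)$ \cite{Stampfli}. The essential spectra coincide when both
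have Bishop's property $(\beta)$ \cite{Putinar}.

The work closest to ours is that of Herrero~\cite{H1}, who gave classes
of operators whose spectrum can be changed, and classes, related to
strict cyclicity, whose spectrum cannot. Foia\c s and Pearcy~\cite{FP}
showed that the spectrum of a nonalgebraic operator can be turned into a
disc if one first passes to infinite ampliations. In the opposite
direction, Fialkow~\cite[Section~3]{F2} considered the problem of
characterizing the operators quasisimilar to a quasinilpotent operator,
and he treated weighted shifts in \cite{F3}. To our knowledge, no
necessary and sufficient condition valid for all operators was known,
either for this problem or for the constancy of the spectrum.

We solve the problem for the spectrum of an arbitrary operator $T$.
Theorem~\ref{thm:spectra} describes all the sets $\sigma(S)$, $S\sim T$,
in terms of $\Q(T)$. Theorem~\ref{thm:essential} does the same for the
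sets $\sigma_e(S)\cup\sigma_e(T)$. By Theorem~\ref{thm:dichotomy}, the
spectrum is constant on the orbit of $T$ exactly when
\begin{equation}\label{eq:rigid}
 \text{for every $R\in\Q(T)$ there is a polynomial $p\ne0$ with }
 p(T)H\subseteq RH.
\end{equation}
If \eqref{eq:rigid} fails, every continuum containing $\sigma_e(T)$ occurs
as an essential spectrum in the orbit.

Condition \eqref{eq:rigid} is a divisibility condition. Indeed, if $A$
commutes with a quasiaffinity $R$, then $A=RC$ and $A=CR$ are both
equivalent to $RCR=AR$. By the closed graph theorem,
\begin{equation}\label{eq:divide}
 AH\subseteq RH\quad\Longleftrightarrow\quad A\in R\B(H)
 \quad\Longleftrightarrow\quad A\in\B(H)R.
\end{equation}

We also need a spectrum relative to $R\in\Q(T)$. Let $\sigma(T;R)$ be the
complement of the union of all open sets on which there is a holomorphic
$\B(H)$-valued function $G$ with
\[
 (z-T)G(z)=G(z)(z-T)=R.
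\]
At such points $z-T$ is a quasiaffinity. Hence the solutions are unique
and define one function $G_R$ on $\CC\setminus\sigma(T;R)$, which extends
$(z-T)^{-1}R$. The compact set $\sigma(T;R)\subseteq\sigma(T)$ is nonempty
by Liouville's theorem. For a clopen subset $\tau$ of a compact set
$F\supseteq\sigma(T;R)$, put
\[
 R_\tau=\frac1{2\pi i}\int_\Gamma G_R(z)\,dz,
\]
where $\Gamma$ surrounds $\tau$ in $\CC\setminus(F\setminus\tau)$.
If $S\sim T$ through $R$, then $G_R(z)=Y(z-S)^{-1}X$ outside $\sigma(S)$.
Therefore
\begin{equation}\label{eq:relative}
 \sigma(T;R)\subseteq\sigma(S),\qquad
 R_\tau=YP_\tau(S)X\quad\text{whenever }\sigma(S)\subseteq F.
\end{equation}

\section{Intermediate spaces and quotients}

Put $w_0(z)=(1+|z|)^{-3}$, whose area integral over $\CC$ is $\pi$.
Let $\Omega$ be the complement of a compact set, let $w$ be continuous on
$\Omega$ with $0<w\leq w_0$, and let $L$ be $\CC$ or $H$. For holomorphic
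$g:\Omega\to L$ put
\[
 \|g\|_w^2=\int_\Omega\|g(z)\|^2w(z)\,dA(z).
\]
If the disc $|z-\lambda|<2r$ lies in $\Omega$ and $w\geq c>0$ on it, the
mean value inequality gives
\begin{equation}\label{eq:mean}
 \|g(z)\|\leq(\pi r^2c)^{-1/2}\|g\|_w\qquad(|z-\lambda|\leq r).
\end{equation}
By \eqref{eq:mean} and the maximum principle, the functions $g$ with
$\|g\|_w<\infty$ and $g(\infty)=0$ form a Hilbert space
$\A(\Omega,w;L)$.

\begin{lemma}\label{lem:division}
With $\lambda,r,c$ as above, there is a constant $C$, depending only on
$r$ and $c$, such that
\[
 \|g\|_w+\|v\|\leq C\,\|(\lambda-z)g+v\|_w
 \qquad(g\in\A(\Omega,w;L),\ v\in L).
\]
\end{lemma}

\begin{proof}
Put $h=(\lambda-z)g+v$ and $C_0=(\pi r^2c)^{-1/2}$. Since $v=h(\lambda)$,
we have $\|v\|\leq C_0\|h\|_w$. Moreover,
\[
 \|g(z)\|\leq r^{-1}\bigl(\|h(z)\|+2C_0\|h\|_w\bigr)\qquad(z\in\Omega).
\]
This is immediate for $|z-\lambda|\geq r$. For $|z-\lambda|<r$ it follows
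from \eqref{eq:mean}, applied to $h$, and the maximum principle.
Integration completes the proof.
\end{proof}

We first make the spectrum as small as \eqref{eq:relative} permits.
Renormings which turn local quasinilpotence into quasinilpotence appear
in Apostol~\cite{Apostol} and in Aznay, Chabbabi and
Zariouh~\cite[Lemma~3.1]{ACZ}. We apply this technique to all vectors of
$RH$ at once, with the resolvent in place of the powers.

\begin{proposition}\label{prop:shrink}
For every $R\in\Q(T)$ there is $S\sim T$ through $R$ with
$\sigma(S)=\sigma(T;R)$.
\end{proposition}

\begin{proof}
Let $\Omega=\CC\setminus\sigma(T;R)$ and $w=w_0(1+\|G_R\|)^{-2}$. Define a
bounded operator
\[
 X:H\to H\oplus\A(\Omega,w;H),\qquad Xy=(Ry,G_R(\cdot)y),
\]
and let $K$ be the closure of its range. Every $(x,g)\in K$ satisfies
$(z-T)g(z)=x$ on $\Omega$. As $z-T$ is injective there, $Y(x,g)=x$ is
injective on $K$. Since $YX=R$, both $X:H\to K$ and $Y:K\to H$ are
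quasiaffinities. The formula $S(x,g)=(Tx,Tg)$ defines $S\in\B(K)$ with
$SX=XT$ and $YS=TY$.

For $\lambda\in\Omega$, the second coordinate of $(\lambda-S)(x,g)$ is
$(\lambda-z)g+x$. Thus $\lambda-S$ is bounded below by
Lemma~\ref{lem:division}. It has dense range by \eqref{eq:dim}. Hence
$\sigma(S)\subseteq\sigma(T;R)$, and \eqref{eq:relative} gives equality.
\end{proof}

At Fredholm points we replace the resolvent by a solution of a B\'ezout
identity. We use Allan's theorem~\cite{Allan}: a holomorphic function on
an open subset of $\CC$ whose values are left (right) invertible elements
of a unital Banach algebra has a holomorphic left (right) inverse.

\begin{lemma}\label{lem:bezout}
Let $R\in\Q(T)$. There are holomorphic functions
$U,V,W,U_1,V_1:\CC\setminus\sigma_e(T)\to\B(H)$ with the following
properties.
\begin{enumerate}
\item[(i)] If $z\notin\sigma_e(T)$ and $A,B$ are bounded operators from
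$H$ to a Hilbert space with $B(z-T)=AR$, then
$B=(AU_1(z)+BV_1(z))R$.
\item[(ii)] $U,V,W$ are holomorphic at infinity,
$U(\infty)=W(\infty)=0$, and
\[
 U(z)(z-T)=I-V(z)R,\quad W(z)(z-T)=I-RV(z),\quad RU(z)=W(z)R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\notin\sigma_e(T)$. The operator $R$ is injective on $\ker(z-T)$ and
induces a map with dense range on $H/(z-T)H$. These spaces are
finite-dimensional, so both maps are bijective. In particular, the row
$(a,b)\mapsto(z-T)a+Rb$ is surjective. The column
$x\mapsto((z-T)x,Rx)$ is upper semi-Fredholm and injective, hence bounded
below. Since $H\oplus H$ is isomorphic to $H$, Allan's theorem provides
holomorphic solutions of
\[
 (z-T)U_1(z)+RV_1(z)=I,\qquad U(z)(z-T)+V(z)R=I.
\]

Suppose that $(z-T)a+Rb=0$. Bijectivity on the cokernel gives
$b=-(z-T)y_0$ for some $y_0$. Then $a-Ry_0\in\ker(z-T)$, so $a-Ry_0=Ry_1$
with $y_1\in\ker(z-T)$. For $y=y_0+y_1$ we get $a=Ry$ and $b=-(z-T)y$.
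Thus $Aa+Bb=0$ for $A,B$ as in (i). Taking $a=U_1(z)Rx$ and
$b=V_1(z)Rx-x$ proves (i).

Let $N$ be the entire function formed by the nonnegative powers in the
Laurent series of $V(z)(z-T)^{-1}$ on $|z|>\|T\|$. Replace $U(z)$ by
$U(z)+N(z)R$ and $V(z)$ by $V(z)-N(z)(z-T)$. The identity for $U,V$ is
preserved, $V$ is now bounded near infinity, and so $U(\infty)=0$.
Next, $RU(z)(z-T)=(I-RV(z))R$. By (i), $RU=WR$ with $W$ holomorphic.
Cancelling $R$ on the right gives $W(z)(z-T)=I-RV(z)$, whence
$W(\infty)=0$.
\end{proof}

Fix a compact set $E\supseteq\sigma_e(T)$, and let $\Hol(E)$ be the algebra
of germs of holomorphic functions on $E$. Put
\[
 \Phi(f)=\frac1{2\pi i}\int_\Gamma f(z)U(z)\,dz\qquad(f\in\Hol(E)),
\]
where $\Gamma$ surrounds $E$ in the domain of $f$. Consider the algebraic
quotient
\[
 \M=\M(T,R)=H^*/H^*R.
\]
The subspace $H^*R$ is dense, because $R$ is injective. The next lemma is
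a case of the functional calculus on quotients by operator ranges, which
goes back to Waelbroeck and Vasilescu \cite{Wael,Vas}. We include a proof.

\begin{lemma}\label{lem:module}
The formula $[\psi]f=[\psi\Phi(f)]$ makes $\M$ a unital $\Hol(E)$-module,
independent of the choice of $U$. If $f$ is holomorphic near
$E\cup\sigma(T)$, then $[\psi]f=[\psi f(T)]$.
\end{lemma}

\begin{proof}
Since $RU=WR$, we have $R\Phi(f)\in\B(H)R$, so the action is well defined.
By Lemma~\ref{lem:bezout}(i), two choices of $U$ differ by $A(z)R$ with
$A$ holomorphic, and therefore give the same action. The last assertion,
which includes unitality, follows by integrating
\[
 U(z)=(z-T)^{-1}-V(z)(z-T)^{-1}R
\]
against $f$ over a cycle surrounding $E\cup\sigma(T)$.

For $B=U(z)-U(\zeta)-(\zeta-z)U(z)U(\zeta)$, a calculation gives
\[
 B(\zeta-T)=\bigl(V(\zeta)-V(z)+(\zeta-z)U(z)V(\zeta)\bigr)R.
\]
By Lemma~\ref{lem:bezout}(i), there is a continuous function $A$ such that
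\[
 U(z)U(\zeta)=\frac{U(z)-U(\zeta)}{\zeta-z}+A(z,\zeta)R\qquad(z\ne\zeta).
\]
Integrate against $f(z)g(\zeta)$ over two nested cycles, as for the Riesz
calculus. The result is $\Phi(f)\Phi(g)-\Phi(fg)\in\B(H)R$.
\end{proof}

For a clopen set $\tau\subseteq E$, let $\chi_\tau\in\Hol(E)$ be $1$ near
$\tau$ and $0$ near $E\setminus\tau$. We call $\tau$ \emph{algebraic for
$(T,R)$} if $\M p\chi_\tau=0$ for some polynomial $p\ne0$. By Douglas's
lemma~\cite{Douglas}, $H^*A\subseteq H^*R$ if and only if $A\in\B(H)R$.
Thus the condition says that
\[
 \Phi(p\chi_\tau)\in\B(H)R.
\]
In view of \eqref{eq:divide} and Lemma~\ref{lem:module}, it reduces to
\begin{equation}\label{eq:special}
 p(T)H\subseteq RH\quad\text{if }\tau=E,\qquad
 p(T)P_\tau(T)H\subseteq RH\quad\text{if }\sigma(T)\subseteq E.
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $S\sim T$ through $R$, and let $E\supseteq\sigma_e(S)\cup\sigma_e(T)$
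be compact. If a clopen set $\tau\subseteq E$ is algebraic for $(T,R)$,
then
\[
 \sigma_e(S)\cap\tau=\sigma_e(T)\cap\tau,\qquad
 \sigma(S)\cap\tau=\sigma(T)\cap\tau.
\]
\end{proposition}

\begin{proof}
Let $\M'=\M(S,R')$, with associated functions $U',V'$. Define
\[
 \alpha:\M\to\M',\quad\alpha[\psi]=[\psi Y],\qquad
 \beta:\M'\to\M,\quad\beta[\kappa]=[\kappa X].
\]
We have
\[
 (U(z)Y-YU'(z))(z-S)=(YV'(z)-V(z)Y)R'.
\]
By Lemma~\ref{lem:bezout}(i), $U(z)Y-YU'(z)=A(z)R'$ with $A$ holomorphic
outside $E$. Hence $\alpha$ is $\Hol(E)$-linear, and by symmetry so is
$\beta$. If $\kappa X=\psi YX$, then $\kappa=\psi Y$. Thus
$\ker\beta\subseteq\alpha(\M)$.

Suppose that $\M p\chi_\tau=0$. For $m'\in\M'$ we have
$\beta(m'p\chi_\tau)=0$, so $m'p\chi_\tau=\alpha(m)$ for some $m\in\M$.
Multiplying by $p\chi_\tau$ again, we obtain
\begin{equation}\label{eq:square}
 \M'p^2\chi_\tau=0.
\end{equation}
The hypothesis is therefore symmetric in $S$ and $T$.

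Let $\lambda\in\tau\setminus\sigma_e(T)$. Lemma~\ref{lem:bezout}(ii) at
$\lambda$ gives $\M=\M(\lambda-z)$. We may thus cancel the factors
$\lambda-z$ from $p$ and assume $p(\lambda)=1$. Then $1-p^2\chi_\tau$ is
divisible by $\lambda-z$ in $\Hol(E)$, and \eqref{eq:square} gives
$\M'=\M'(\lambda-z)$. Write $H^*=H^*(\lambda-T)+N$ with $\dim N<\infty$.
Then
\[
 K^*=K^*(\lambda-S)+K^*XY\subseteq K^*(\lambda-S)+NY.
\]
The adjoint of $\lambda-S$ has range of finite codimension, so
$\lambda-S$ has closed range. By \eqref{eq:dim} it is Fredholm.
Symmetry gives the first equality, and the second follows from the first
and \eqref{eq:dim}.
\end{proof}

\section{Spectra in a quasisimilarity orbit}

We now show that Proposition~\ref{prop:rigid} is the only obstruction to
enlarging the spectrum. Fix $R\in\Q(T)$ and a compact set
$E\supseteq\sigma_e(T)$. Let $\Lambda$ be the set of points of $E$ which
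lie in no clopen set that is algebraic for $(T,R)$. Put
\[
 \Omega_n=\{z:\dist(z,E)>1/n\},\qquad
 \A_n=\A(\Omega_n,w_0;\CC),\qquad k_\lambda(z)=\frac1{z-\lambda}.
\]
The first part of the next proof adapts Kaplansky's argument for locally
algebraic operators \cite{Kap}.

\begin{lemma}\label{lem:approx}
Let $\lambda\in\Lambda$, $n\geq1$ and $\varepsilon>0$. There are
$\phi\in H^*$ and $y\in H$ such that
\[
 \|\phi R\|<\varepsilon,\qquad\|Ry\|<\varepsilon,\qquad
 \|\phi RU(\cdot)y-k_\lambda\|_{\A_n}<\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $O=\{z:\dist(z,E)<1/n\}$, let $O_\lambda$ be its component containing
$\lambda$, and put $\tau=E\cap O_\lambda$. This set is clopen in $E$, and
it is not algebraic. We claim that some $\psi\in H^*$ satisfies
\begin{equation}\label{eq:free}
 [\psi]p\chi_\tau\ne0\qquad\text{for every polynomial }p\ne0.
\end{equation}

Suppose not. Let $C_j$ be the set of all $\psi$ such that
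$\psi\Phi(p\chi_\tau)=\eta R$ for some $\eta\in H^*$ with $\|\eta\|\leq j$
and some $p$ of degree at most $j$ whose coefficients have $\ell^1$-norm
one. These sets cover $H^*$, and they are closed by weak compactness of
balls. By Baire's theorem some $C_j$ has an interior point, so every
functional is a scalar multiple of a difference of two elements of $C_j$.
Consequently each element of $\M\chi_\tau$ has a minimal polynomial of
degree at most $2j$. Choose $m\in\M\chi_\tau$ whose minimal polynomial $p$
has the largest degree. For any $m_1\in\M\chi_\tau$, the
$\CC[z]$-module generated by $m,m_1$ is finite-dimensional. It therefore
contains an element whose minimal polynomial is the least common multiple
of those of $m$ and $m_1$. By maximality, $m_1p=0$. Thus
$\M p\chi_\tau=0$, a contradiction.

Take $\psi$ as in \eqref{eq:free}, scaled so that $\|\psi\|<\varepsilon$.
We show that
\begin{equation}\label{eq:closure}
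 (0,k_\lambda)\in\overline{\{(Ry,\psi U(\cdot)y):y\in H\}}
 \quad\text{in }H\oplus\A_n.
\end{equation}
Let $(\eta,\ell)$ be a bounded functional annihilating this subspace.
By the Riesz representation theorem, $\ell(g)=\int g\,d\mu$ for a finite
measure $\mu$ on $\Omega_n$. The function $f(\zeta)=\ell(k_\zeta)$ is
holomorphic on $O$. Let $\Gamma$ surround $E$ in $O$. Since
$U(\infty)=0$, Cauchy's formula reads
\[
 U(z)=\frac1{2\pi i}\int_\Gamma\frac{U(\zeta)}{z-\zeta}\,d\zeta
 \qquad(z\in\Omega_n).
\]
Fubini's theorem gives $\int U\,d\mu=\Phi(f)$. Hence
$\psi\Phi(f)=-\eta R$, that is, $[\psi]f=0$.

If $f(\lambda)\ne0$, then $f$ has only finitely many zeros on $\tau$,
because $O_\lambda$ is connected. There is then a polynomial $p\ne0$ such
that $p/f$ is holomorphic near $\tau$. Let $u\in\Hol(E)$ equal $p/f$ near
$\tau$ and $0$ near $E\setminus\tau$. We get
$[\psi]p\chi_\tau=([\psi]f)u=0$, contrary to \eqref{eq:free}.
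Thus $\ell(k_\lambda)=f(\lambda)=0$, and the Hahn--Banach theorem gives
\eqref{eq:closure}.

Choose $y$ with $\|Ry\|<\varepsilon$ and
$\|\psi U(\cdot)y-k_\lambda\|_{\A_n}<\varepsilon$. As $H^*R$ is dense and
$U$ is bounded on $\Omega_n$, we can replace $\psi$ by a nearby functional
$\phi R$ and keep all the strict inequalities.
\end{proof}

\begin{proposition}\label{prop:enlarge}
There is $S\sim T$ through $R$ such that
\[
 \Lambda\subseteq\sigma_e(S)\subseteq E,\qquad
 \sigma(S)\setminus E=\sigma(T)\setminus E.
\]
\end{proposition}

\begin{proof}
If $\Lambda$ is empty, take $S=T$, $X=R$ and $Y=I$. Otherwise choose a
sequence $(\lambda_n)$ in $\Lambda$ having every point of $\Lambda$ as a
subsequential limit. Define $D_n$ on $\A_n$ by
\[
 (D_ng)(z)=zg(z)-\lim_{\zeta\to\infty}\zeta g(\zeta).
\]
Then $D_nk_\lambda=\lambda k_\lambda$ for $\lambda\in E$. Choose $\rho$ with
$\{|z|>\rho-2\}\subseteq\Omega_1$. By \eqref{eq:mean} on $|z|=\rho$ and the
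maximum principle, $|zg(z)|\leq c\|g\|$ for $|z|\geq\rho$, with $c$
independent of $n$. Hence $|D_ng|\leq\rho|g|+2c\|g\|$ on $\Omega_n$, and
$\sup_n\|D_n\|<\infty$.

We choose $\phi_n\in H^*$ and $y_n\in H$ inductively. With $\phi_n$ we
associate the bounded operators $J_n,Z_n:H\to\A_n$ given by
\[
 J_nx=\phi_nW(\cdot)x,\qquad Z_nx=\phi_nR\bigl(V(\cdot)-V(\infty)\bigr)x.
\]
Lemma~\ref{lem:bezout}(ii) gives $W(z)T=zW(z)-I+RV(z)$, and
$zW(z)\to I-RV(\infty)$ at infinity. Therefore
\begin{equation}\label{eq:intertwine}
 J_nT=D_nJ_n+Z_n,\qquad J_nRy=\phi_nRU(\cdot)y.
\end{equation}
In particular, $\|J_nR\|+\|Z_n\|\leq M_n\|\phi_nR\|$, where $M_n$ does not
depend on $\phi_n$. At step $n$, take $\phi_n,y_n$ from
Lemma~\ref{lem:approx} for $\lambda_n$, with $\varepsilon$ so small that
\[
 \varepsilon(1+M_n)\Bigl(1+\sum_{j<n}(\|y_j\|+\|J_j\|)\Bigr)\leq2^{-n}.
\]
This ensures that
\begin{gather}
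 \|J_nR\|+\|Z_n\|\leq2^{-n},\qquad
 \|J_nRy_j\|\leq2^{-n}\quad(j<n),\label{eq:small1}\\
 \|Ry_n\|+\sum_{j<n}\|J_jRy_n\|\leq2^{-n},\qquad
 \|J_nRy_n-k_{\lambda_n}\|\leq2^{-n}.\label{eq:small2}
\end{gather}

Let $\widetilde K=H\oplus\bigoplus_n\A_n$. By \eqref{eq:small1}, the
formulas
\[
 Xy=\bigl(Ry,(J_nRy)_n\bigr),\qquad
 \widetilde S\bigl(x,(g_n)_n\bigr)=\bigl(Tx,(D_ng_n+Z_nx)_n\bigr)
\]
define bounded operators, and $\widetilde SX=XT$ by \eqref{eq:intertwine}.
Put $K=\overline{XH}$ and $S=\widetilde S|_K$, and let $Y:K\to H$ be the
first coordinate. Every element of $K$ satisfies $g_n=J_nx$ for all $n$,
so $Y$ is injective. Since $YX=R$ and $YS=TY$, we have $S\sim T$ through
$R$.

Let $e_n\in\widetilde K$ have $k_{\lambda_n}$ in the coordinate $\A_n$ and
zero elsewhere. These vectors are orthogonal, their norms are bounded
below, and $\widetilde Se_n=\lambda_ne_n$. By \eqref{eq:small1} and
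\eqref{eq:small2},
\[
 \|Xy_n-e_n\|\leq3\cdot2^{-n}.
\]
Thus $\xi_n=Xy_n/\|e_n\|\in K$ tends weakly to zero, $\|\xi_n\|\to1$, and
$\|(\lambda_n-S)\xi_n\|\to0$. Passing to subsequences, we obtain
$\Lambda\subseteq\sigma_e(S)$.

Now let $\lambda\notin E$ and $\xi=(x,(g_n)_n)\in K$. By
Lemma~\ref{lem:division} there are $n_0$ and $C$, depending only on
$\lambda$, such that
\[
 \|g_n\|\leq C\|(\lambda-D_n)g_n\|
 \leq C\bigl(\|(\lambda-D_n)g_n-Z_nx\|+2^{-n}\|x\|\bigr)
 \qquad(n\geq n_0).
\]
For $n<n_0$ use $\|g_n\|\leq\|J_n\|\|x\|$. Summing squares gives
\[
 \|\xi\|\leq C'\bigl(\|(\lambda-S)\xi\|+\|x\|\bigr).
\]
Since $\lambda-T$ is Fredholm, $\|x\|\leq C''\|(\lambda-T)x\|+\|Px\|$,
where $P$ is the orthogonal projection onto its kernel. Also
$\|(\lambda-T)x\|\leq\|(\lambda-S)\xi\|$. Hence $\lambda-S$ is bounded below
on the subspace $\ker(PY)$ of finite codimension, and it has closed range.
By \eqref{eq:dim} it is Fredholm, and it is invertible exactly when
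$\lambda-T$ is.
\end{proof}

\begin{theorem}\label{thm:essential}
Let $T\in\B(H)$ and $R\in\Q(T)$, and let $E\supseteq\sigma_e(T)$ be compact.
The following are equivalent.
\begin{enumerate}
\item[(i)] $E=\sigma_e(S)$ for some $S\sim T$ through $R$.
\item[(ii)] $E=\sigma_e(S)\cup\sigma_e(T)$ for some $S\sim T$ through $R$.
\item[(iii)] Every clopen subset of $E$ which is algebraic for $(T,R)$ is
contained in $\sigma_e(T)$.
\end{enumerate}
In \textup{(i)} we then have $\sigma(S)=\sigma(T)\cup E$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and Proposition~\ref{prop:rigid} shows that (ii)
implies (iii). Assume (iii), and take $S$ from
Proposition~\ref{prop:enlarge}. A point of $E\setminus\Lambda$ lies in an
algebraic clopen set, hence in $\sigma_e(T)$. By
Proposition~\ref{prop:rigid} it lies in $\sigma_e(S)$. Thus
$\sigma_e(S)=E$. The last assertion follows from \eqref{eq:dim}.
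\end{proof}

\begin{remark}
If $\tau\cap\sigma_e(T)=\emptyset$, then $\Phi(\chi_\tau)=0$ and $\tau$ is
algebraic. So the implication \textup{(ii)}$\Rightarrow$\textup{(iii)}
contains Herrero's theorem on components. Theorem~\ref{thm:essential}
determines what can be added to $\sigma_e(T)$. It does not describe which
parts of $\sigma_e(T)$ can be removed.
\end{remark}

\begin{theorem}\label{thm:dichotomy}
For $T\in\B(H)$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every $R\in\Q(T)$ there is a polynomial $p\ne0$ with
$p(T)H\subseteq RH$.
\item[(ii)] $\sigma(S)=\sigma(T)$ for every $S\sim T$.
\item[(iii)] $\sigma_e(S)=\sigma_e(T)$ for every $S\sim T$.
\item[(iv)] $\sup\{r(S):S\sim T\}<\infty$.
\end{enumerate}
If they fail, then for every continuum $E\supseteq\sigma_e(T)$ there is
$S\sim T$ with
\[
 \sigma_e(S)=E,\qquad\sigma(S)=\sigma(T)\cup E.
\]
\end{theorem}

\begin{proof}
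Assume (i), and let $S\sim T$ through $R$. Take for $E$ a closed disc
containing both spectra. By \eqref{eq:special}, $E$ is algebraic for
$(T,R)$. Proposition~\ref{prop:rigid} gives (ii) and (iii), and hence (iv).

Suppose that (i) fails for some $R$, and let $E\supseteq\sigma_e(T)$ be a
continuum. Its only nonempty clopen subset is $E$, which is not algebraic
by \eqref{eq:special}. Theorem~\ref{thm:essential} provides $S$. Taking
large discs for $E$ shows that (ii), (iii) and (iv) fail.
\end{proof}

For the spectrum we can combine enlargement with
Proposition~\ref{prop:shrink}. No inclusion between $F$ and $\sigma(T)$ is
assumed in the next theorem.

\begin{theorem}\label{thm:spectra}
Let $T\in\B(H)$. A compact set $F\subseteq\CC$ is the spectrum of an
operator quasisimilar to $T$ if and only if there is $R\in\Q(T)$ such that
\begin{enumerate}
\item[(a)] $\sigma(T;R)\subseteq F$, and
\item[(b)] $p(T)R_\tau H\not\subseteq R^2H$ for every polynomial $p\ne0$
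and every clopen set $\tau\subseteq F$ not contained in $\sigma(T;R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that, if $S\sim T$ through $R$, $\sigma(S)\subseteq F$ and
$\tau\subseteq F$ is clopen, then
\begin{equation}\label{eq:transfer}
 \tau\text{ is algebraic for }(S,R')
 \quad\Longleftrightarrow\quad
 p(T)R_\tau H\subseteq R^2H\text{ for some }p\ne0.
\end{equation}
The projection $P=P_\tau(S)$ commutes with $R'$. By \eqref{eq:special}, the
left side means that $q(S)PK\subseteq R'PK$ for some polynomial $q\ne0$.
In that case $q(S)^2PK\subseteq R'^2K$, and \eqref{eq:relative} gives
\[
 q(T)^2R_\tau H=Yq(S)^2PXH\subseteq YR'^2K\subseteq R^2H.
\]
Conversely, assume the right side and put $L=PXH$. As $R^2=YR'X$,
cancelling $Y$ and applying $P$ gives $p(S)L\subseteq R'L$. Hence
$p(S)^2L\subseteq R'^2L$. Since $R'PK\subseteq L\subseteq PK$, we get
$R'p(S)^2PK\subseteq R'^2PK$. Cancelling $R'$ proves \eqref{eq:transfer}.

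Suppose that $F=\sigma(S)$, where $S\sim T$ through $R$. Then (a) holds by
\eqref{eq:relative}. Let $\tau$ satisfy the two conditions in
\eqref{eq:transfer}, with $q$ and $P$ as above. We must prove that
$\tau\subseteq\sigma(T;R)$. If $\lambda\in\tau\setminus\sigma(T;R)$, then
$\lambda-S$ is injective by \eqref{eq:dim}, and
$(\lambda-S)XG_R(\lambda)Y=R'^2$. Therefore
\[
 q(S)^2PK\subseteq R'^2K\subseteq(\lambda-S)K.
\]
Also $(I-P)K\subseteq(\lambda-S)K$, since $\lambda\in\tau$. If
$q(\lambda)\ne0$, these inclusions make $\lambda-S$ surjective, which
contradicts $\lambda\in\sigma(S)$. Thus $\tau\setminus\sigma(T;R)$ is finite.
It is relatively open in $F$, so each of its points $\lambda$ is isolated
in $\sigma(S)$. By Cauchy's theorem,
$YP_{\{\lambda\}}(S)X=R_{\{\lambda\}}=0$. This forces
$P_{\{\lambda\}}(S)=0$, which is impossible. Hence (b) holds.

Now assume (a) and (b). Proposition~\ref{prop:shrink} gives $S_0\sim T$
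through $R$ with $\sigma(S_0)=\sigma(T;R)$. Let $R'\in\Q(S_0)$ be the
associated quasiaffinity. Apply Proposition~\ref{prop:enlarge} to $S_0$,
$R'$ and $E=F$. We obtain $S\sim S_0$ through $R'$ with
$\Lambda\subseteq\sigma(S)\subseteq F$. A point
$\lambda\in F\setminus\Lambda$ lies in a clopen set $\tau$ which is
algebraic for $(S_0,R')$. By \eqref{eq:transfer} and (b),
$\tau\subseteq\sigma(S_0)$. Proposition~\ref{prop:rigid} gives
$\lambda\in\sigma(S)$. Thus $\sigma(S)=F$, and $S\sim T$ by transitivity.
\end{proof}

The case $F=\{0\}$ answers Fialkow's problem.

\begin{corollary}
For every $T\in\B(H)$,
\[
 \inf_{S\sim T}r(S)=\inf_{R\in\Q(T)}\limsup_{n\to\infty}\|T^nR\|^{1/n},
\]
and one infimum is attained if and only if the other is. In particular,
$T$ is quasisimilar to a quasinilpotent operator if and only if it
commutes with a quasiaffinity $R$ such that $\|T^nR\|^{1/n}\to0$.
\end{corollary}

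\begin{proof}
The Laurent series of $G_R$ at infinity is $\sum_{n\geq0}T^nRz^{-n-1}$, and
it solves the equations defining $G_R$ wherever it converges. Hence
\[
 \max\{|z|:z\in\sigma(T;R)\}=\limsup_{n\to\infty}\|T^nR\|^{1/n}.
\]
Now apply \eqref{eq:relative} and Proposition~\ref{prop:shrink}.
\end{proof}

\section{Examples and counterexamples}

Algebraic operators satisfy \eqref{eq:rigid}. So does $T$ when its
commutant $\{T\}'$ is commutative and $\{T\}'e=H$ for some vector $e$;
compare \cite{H1}. Indeed, $A\mapsto Ae$ is then a Banach space
isomorphism. For $R\in\Q(T)$ the ideal $R\{T\}'$ is therefore dense, and
$R$ is invertible. The unilateral weighted shift with weights $2^{-n}$ is
an example \cite{Shields}. The other alternative is just as easy to verify.

\begin{proposition}\label{prop:flexible}
Condition \eqref{eq:rigid} fails in each of the following cases.
\begin{enumerate}
\item[(i)] For some $a\ne0$ and $b$, the operator $aT+b$ has an orthogonal
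summand $A$ which is injective, not invertible, and satisfies $\re A\geq0$.
\item[(ii)] $T=\bigoplus_{n\geq1}T_n$, and no nonzero polynomial annihilates
all but finitely many $T_n$.
\item[(iii)] $T$ is hyponormal and not algebraic.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume $T=A$, taking $R=I$ on the other summand. Since
$\re A\geq0$, we have $\ker A^*=\ker A=\{0\}$. The commuting contractions
$C_t=A(A+t)^{-1}$, $t>0$, are quasiaffinities. They tend strongly to $I$
as $t\to0$, because $(I-C_t)A=tC_t$ and $A$ has dense range. The same holds
for their adjoints. Given a dense sequence $(x_j)$, choose $t_n$ with
\[
 \|C_{t_n}x_j-x_j\|+\|C_{t_n}^*x_j-x_j\|\leq2^{-n}\qquad(j\leq n).
\]
The products $R_m=\prod_{n\geq m}C_{t_n}$ converge strongly together with
their adjoints, and $R_m,R_m^*\to I$ strongly. From
$R_1=C_{t_1}\cdots C_{t_m}R_{m+1}$ it follows that $R_1$ and $R_1^*$ are
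injective, and that $R_1H\subseteq A^mH$ for every $m$. Thus
$R_1\in\Q(A)$. If $A^kq(A)H\subseteq R_1H$ with $q(0)\ne0$, then
$q(A)H\subseteq AH$. This makes $A$ surjective, a contradiction.

(ii) Partition the indices into consecutive finite sets $I_k$ such that no
nonzero polynomial of degree at most $k$ annihilates all $T_n$ with
$n\in I_k$. Let $m_k\in(0,1]$ be the minimum of
$\max_{n\in I_k}\|p(T_n)\|$ over such polynomials with coefficients of
$\ell^1$-norm one. Let $R$ be the scalar $m_k/k$ on the summands indexed
by $I_k$. If $p$ is normalized in this way and $p(T)=RC$, then
$\|C\|\geq k$ for all $k\geq\deg p$, which is impossible.

(iii) If $T$ is normal, its spectrum is infinite, and the spectral theorem
gives a decomposition as in (ii). Otherwise its completely nonnormal part
$T_1$ is nonzero, has no eigenvalues, and has a spectral point $\lambda$
with $|\lambda|=\|T_1\|$. Apply (i) to $A=I-T_1/\lambda$.
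\end{proof}

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item[(i)] Let $T$ be the Volterra operator on $L^2(0,1)$, or a nonalgebraic
hyponormal operator with connected spectrum. The spectra of the operators
quasisimilar to $T$ are exactly the continua containing $\sigma(T)$.
\item[(ii)] The essential spectra of the operators quasisimilar to the
unilateral shift are exactly the continua containing the unit circle.
\end{enumerate}
\end{corollary}

\begin{proof}
The Volterra operator is injective and quasinilpotent, with nonnegative
real part. All the stated continua therefore occur, by
Proposition~\ref{prop:flexible} and Theorem~\ref{thm:dichotomy}.

Let $S\sim T$. In (i) we have $\sigma(T)\subseteq\sigma(S)$. For the Volterra
operator this follows from \eqref{eq:relative}. For hyponormal $T$ it is
Clary's theorem~\cite{Clary}, which gives this inclusion whenever $YS=TY$
with $Y$ of dense range. A nonempty clopen subset $\tau$ of $\sigma(S)$ meets
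$\sigma(T)$, since otherwise $YP_\tau(S)X=R_\tau=0$. Hence $\sigma(S)$ is
connected.

In (ii), \eqref{eq:dim} shows that $z-S$ has index $-1$ at Fredholm points
inside the circle and index $0$ at those outside. So the circle lies in
$\sigma_e(S)$. By Herrero's theorem, $\sigma_e(S)$ is connected.
\end{proof}

The local spectrum $\sigma_S(x)$ is the complement of the union of the open
sets on which $(z-S)g(z)=x$ has a holomorphic solution. Property $(C)$
requires $\{x:\sigma_S(x)\subseteq F\}$ to be closed for every closed $F$.
It cannot replace $(\beta)$ in Putinar's theorem on essential spectra.

\begin{corollary}
There are quasisimilar operators with property $(C)$ whose essential
spectra are the unit circle and the closed unit disc
$\overline{\mathbb D}$, respectively.
\end{corollary}

\begin{proof}
Let $T$ be the unilateral shift on $H^2$. By Theorem~\ref{thm:dichotomy} and
Proposition~\ref{prop:flexible}, there is $S\sim T$ with
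$\sigma(S)=\sigma_e(S)=\overline{\mathbb D}$. If $(z-T)g(z)=x$ on a nonempty
open subset of $\mathbb D$, then the function $x$ vanishes there. Thus
$\sigma_T(x)=\overline{\mathbb D}$ for $x\ne0$. Since
$\sigma_T(Y\xi)\subseteq\sigma_S(\xi)\subseteq\sigma(S)$, the same is true
for $S$. For both operators, each subspace in the definition of $(C)$ is
therefore zero or the whole space.
\end{proof}

Following Stampfli and Wadhwa~\cite{SW}, an operator $S$ is \emph{dominant}
if for each $z\in\CC$ there is $M_z$ with
$\|(z-S)^*x\|\leq M_z\|(z-S)x\|$ for all $x$. Hyponormality is the case
$M_z=1$. Our last result shows what survives of Clary's theorem in this
class.

\begin{theorem}
If $S$ is dominant and $S\sim T$, then $\sigma(S)\setminus\sigma(T)$ has
empty interior. There are quasisimilar dominant operators $S,T$ with
$\sigma_e(S)\not\subseteq\sigma(T)$.
\end{theorem}

\begin{proof}
Suppose that $\sigma(S)\setminus\sigma(T)$ has an interior point. By Baire's
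theorem it contains a disc $|z-\lambda|\leq r$ on which one constant $M$
serves as $M_z$. For $x=Xy$ put $g(z)=X(z-T)^{-1}y$, so that
$(z-S)g(z)=x$. On the boundary circle,
$\bar z=\bar\lambda+r^2/(z-\lambda)$. Hence
\[
 r^2g(\lambda)=\frac1{2\pi i}\int_{|z-\lambda|=r}(z-S)^*g(z)\,dz,
 \qquad\|g(\lambda)\|\leq\frac Mr\|x\|.
\]
As $XH$ is dense, $\lambda-S$ has a bounded right inverse. It is injective
by \eqref{eq:dim}, contradicting $\lambda\in\sigma(S)$.

For $N\geq1$ let $B_Ne_j=b_je_{j+1}$ on $\ell^2(\mathbb Z)$, where $b_j=1$ for
$|j|\leq N$ and $b_j=1/|j|$ otherwise. Each $B_N$ is a quasinilpotent
contraction, similar to $B_1$ by a diagonal operator. Put
\[
 h(z)=\log\frac{1+z}{1-z}=2\sum_{k\ \mathrm{odd}}\frac{z^k}k,\qquad
 Q_N=h(B_N),\qquad a_N=\|Q_N\|.
\]
The ratios $b_{j-1}/b_j$ are bounded, and $Q_N$ is the product of $B_N$ with
a commuting invertible operator. Thus $\|Q_N^*x\|\leq c_N\|Q_Nx\|$ for some
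$c_N$. Being quasinilpotent, $Q_N$ is dominant.

Since $|\im h|<\pi/2$ on $\mathbb D$, a unitary dilation \cite{SNF} gives
$\|\im h(tB_N)\|\leq\pi/2$ for $0<t<1$. Letting $t\to1$ yields
$\|\im Q_N\|\leq\pi/2$. For $x=N^{-1/2}(e_1+\dots+e_N)$,
\[
 a_N\geq\langle Q_Nx,x\rangle
 =2\sum_{k<N,\ k\ \mathrm{odd}}\frac{1-k/N}k\longrightarrow\infty.
\]
Define
\[
 S=\bigoplus_{N\geq1}a_N^{-1}(Q_N+i\pi),\qquad
 T=\bigoplus_{N\geq1}a_N^{-1}(Q_1+i\pi).
\]
Corresponding summands are similar. As in \cite{Hoover}, normalizing the
similarities and their inverses to have norm one shows that $S\sim T$.

The $N$th summand $A$ of either operator satisfies
$\pi/(2a_N)\leq\im A\leq3\pi/(2a_N)$. For real $z$ this gives
$\|(z-A)x\|\geq\pi\|x\|/(2a_N)$, and hence
\[
 \|(z-A)^*x\|\leq\|(z-A)x\|+2\|\im A\|\|x\|\leq7\|(z-A)x\|.
\]
For nonreal $z$, all but finitely many summands satisfy
$\|(z-A)x\|\geq\frac12|\im z|\|x\|$, and each of the others is dominant.
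Thus $S$ and $T$ are dominant.

The summands of $T$ tend to zero in norm, so
$\sigma(T)=\{0\}\cup\{i\pi/a_N:N\geq1\}$. The summands $A_N$ of $S$ satisfy
$\|\im A_N\|\to0$ and $\|\re A_N\|\to1$. There are therefore signs
$s_N=\pm1$ and unit vectors $x_N$ in the $N$th summand with
$\|(s_N-S)x_N\|\to0$. Consequently $1$ or $-1$ belongs to
$\sigma_e(S)\setminus\sigma(T)$.
\end{proof}

\end{document}
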